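\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\AF}{\operatorname{AF}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Equilibrium states on UHF algebras]{Ground states and KMS states for flows on UHF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which configurations of KMS states, ground states and ceiling states occur for flows on a given UHF algebra, including the way in which the KMS states approach the ground and ceiling states. We solve the same problem for approximately inner flows on a UHF algebra, and for generalized gauge actions on any simple infinite dimensional unital AF algebra.
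\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\alpha$ be a flow, i.e.\ a continuous one-parameter automorphism group, on a separable unital $C^*$-algebra $A$, and let $\delta$ be its generator. For $\beta\in\R$, an invariant state $\omega$ is a $\beta$-KMS state if $\omega(ab)=\omega(b\alpha_{i\beta}(a))$ for all analytic $a,b$. At $\beta=\infty$ the equilibrium states are the ground states, for which $-i\omega(a^*\delta(a))\ge 0$ on the domain of $\delta$. At $\beta=-\infty$ they are the ceiling states, for which the opposite inequality holds. Write $S(A)$ for the state space, $T(A)$ for the tracial state space and $I=[-\infty,\infty]$, and set
$$
X(\alpha)=\{(\beta,\omega)\in I\times S(A):\ \omega\text{ is an equilibrium state for $\alpha$ at }\beta\}.
$$
This set is compact by Proposition 5.3.23 in \cite{BR}. Its part over $\R$ is the \emph{KMS bundle} of $\alpha$. The limit points of the KMS bundle over $\pm\infty$ are the $\KMS_{\pm\infty}$-states, a variant of a notion from \cite{CM}.

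Realization theorems for such spaces, on algebras built for the purpose, go back to Bratteli, Elliott, Herman and Kishimoto \cite{BEH,BEK1,BEK2}. For a prescribed algebra there are two lines of work. The first concerns generalized gauge actions, which are defined directly from a Bratteli diagram and are approximately inner. Following \cite{Kis} and \cite{Th1}, Thomsen proved in \cite{Th2} that such an action on a UHF algebra can have the state spaces of any two AF algebras as its sets of ground and ceiling states. At the same time its KMS simplexes for $\beta\neq0$ can copy those of any given generalized gauge action, one $\beta$ at a time and up to an equivalence weaker than affine homeomorphism. The second line uses dual actions and classification theory \cite{Th3,ET,EST,ES,Ne}. Elliott and Thomsen \cite{ET} realized every KMS bundle with the right fibre over $0$ by a periodic flow on a given simple infinite dimensional AF algebra. Thomsen \cite{Th4} then showed that the homeomorphism types of the sets of $\KMS_{\pm\infty}$-states can be prescribed as well. These two theorems do not prescribe the sets of ground and ceiling states, and they do not provide approximately inner flows.

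Here we determine the whole of $X(\alpha)$. A \emph{convex bundle} is a closed subset $X$ of $I\times C$, where $C$ is a metrizable compact convex set, whose fibres $X_\beta=\{x:(\beta,x)\in X\}$ are convex, possibly empty. A \emph{morphism} of convex bundles is a continuous map which preserves $\beta$ and is affine on each fibre. An \emph{isomorphism} is a bijective morphism. We denote by $\partial_\pm X\subseteq X_{\pm\infty}$ the set of limit points over $\pm\infty$ of the part of $X$ over $\R$.

\begin{thm}\label{A}
Let $U$ be a UHF algebra and $X$ a convex bundle. There is a flow $\alpha$ on $U$ with $X(\alpha)\simeq X$ if and only if
\begin{enumerate}
\item[(a)] $X_0$ is one point,
\item[(b)] $X_\beta$ is empty or a Choquet simplex for each $\beta\in\R$, and
\item[(c)] each of $X_\infty$ and $X_{-\infty}$ is empty or affinely homeomorphic to the state space of a separable nuclear operator system.
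\end{enumerate}
The flow can be chosen approximately inner if and only if, in addition, no fibre of $X$ is empty.
\end{thm}

Condition (c) admits the state space of every separable unital nuclear $C^*$-algebra. It excludes a square, since finite dimensional nuclear operator systems are $C^*$-algebras \cite{HP}. The description of the ground states alone follows quickly from a theorem of Kirchberg \cite{Kir}. The substance of Theorem \ref{A} is that nothing ties them to the rest of the bundle. For generalized gauge actions there is a tie, found in \cite{Th2}, and it turns out to be the only one.

\begin{thm}\label{B}
Let $A$ be a simple infinite dimensional unital AF algebra and $X$ a convex bundle. There is a generalized gauge action $\alpha$ on $A$ with $X(\alpha)\simeq X$ if and only if
\begin{enumerate}
\item[(a)] $X_0$ is affinely homeomorphic to $T(A)$,
\item[(b)] $X_\beta$ is a non-empty Choquet simplex for each $\beta\in\R$, and
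\item[(c)] there are unital AF algebras $A_\pm$ and affine homeomorphisms $X_{\pm\infty}\to S(A_\pm)$ which map $\partial_\pm X$ into $T(A_\pm)$.
\end{enumerate}
The action can then be chosen $2\pi$-periodic.
\end{thm}

Recall from \cite{ET} that a \emph{proper simplex bundle} $(S,\pi)$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$, such that the fibres are Choquet simplexes and the continuous fibrewise affine functions separate points. Every KMS bundle is of this kind.

\begin{cor}\label{C}
Let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=\R$. Let $K_\pm$ be compact convex sets and $\Omega_\pm\subseteq K_\pm$ non-empty compact connected subsets. In each of the cases below there is a flow with KMS bundle $(S,\pi)$ whose sets of ground and ceiling states are affinely homeomorphic to $K_+$ and $K_-$, by maps taking the $\KMS_{\pm\infty}$-states onto $\Omega_\pm$.
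\begin{enumerate}
\item $K_\pm=S(A_\pm)$ and $\Omega_\pm\subseteq T(A_\pm)$ for unital AF algebras $A_\pm$. The flow can be taken to be a generalized gauge action on any simple infinite dimensional unital AF algebra $A$ with $T(A)\simeq\pi^{-1}(0)$.
\item $K_\pm$ are state spaces of separable nuclear operator systems and $\pi^{-1}(0)$ is one point. The flow can be taken to be an approximately inner flow on any UHF algebra.
\end{enumerate}
\end{cor}

Part (1) contains the main theorem of \cite{Th2}. It also settles the problem, left open there, of the difference between local and genuine $\KMS_\infty$-states; see Section \ref{last}. Classification theory beyond AF algebras is used only to produce empty fibres in Theorem \ref{A}. Unlike the theorems in \cite{ET} and \cite{Th4}, Theorem \ref{A} is confined to UHF algebras and its flows need not be periodic.

\section{Convex bundles}

AF algebras are unital unless they are called stable, and they may be finite dimensional. UHF algebras are infinite dimensional. A \emph{tower} for an AF algebra $B$ is an increasing sequence $(B_k)$ of finite dimensional unital subalgebras with dense union. We index the simple summands of $B_k$ by $u\in\widehat B_k$, and write $p_{k,u}$ for their units and $\tr_{k,u}$ for the corresponding trace states of $B_k$. Suppose $B$ is simple and infinite dimensional and $e\ne0$ is a projection in some $B_k$. Then the ranks of $e$ in the summands of $B_l$ tend to infinity uniformly as $l\to\infty$, and the normalized ranks are eventually bounded below by a positive constant.

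We regard every metrizable compact convex set as a subset of a normed space. For a finite set $V$, let $\Delta_V$ be the simplex of probability vectors on $V$, with the $\ell^1$-norm. A map from a convex bundle to a convex set is called \emph{affine} if it is continuous and affine on each fibre. By compactness, an open subset of a convex bundle which contains the fibre over $b$ contains the fibres over all $\beta$ near $b$. This will be used repeatedly.

\begin{lemma}\label{traces}
Let $(B_k)$ be a tower for $B$. There are $\tau_{k,u}\in T(B)$ such that $\max_u|\tau_{k,u}(x)-\tr_{k,u}(x)|\to0$ for each $x\in\bigcup_jB_j$, and
$$
\lim_{k\to\infty}\sum_{u}\tau(p_{k,u})\,\tau_{k,u}=\tau
$$
in the weak* topology, uniformly in $\tau\in T(B)$.
\end{lemma}
\begin{proof}
Extend $\tr_{k,u}$ to a state of $B$ and let $\tau_{k,u}$ be a nearest trace state. Every limit point of the extensions as $k\to\infty$ is a trace, which gives the first assertion. The second follows because $\tau|_{B_k}=\sum_u\tau(p_{k,u})\tr_{k,u}$.
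\end{proof}

Every non-empty metrizable Choquet simplex $K$ is the tracial state space of a simple AF algebra \cite{Bl}. So for each $\epsilon>0$ there are a finite set $V$, points $x_v\in K$ and a continuous affine map $f:K\to\Delta_V$ with
\begin{equation}\label{simplex}
\Big\|x-\sum_{v\in V}f_v(x)x_v\Big\|<\epsilon\qquad(x\in K).
\end{equation}

The next lemma is a version of Lemma 2.2 in \cite{BEK2}.

\begin{lemma}\label{extend}
Let $X\subseteq I\times C$ be a convex bundle and $b\in I$. Every continuous affine map $f:X_b\to\Delta_V$ extends to an affine map $X\to\Delta_V$.
\end{lemma}
\begin{proof}
Approximate the coordinates of $f$ by continuous affine functions on $C$ which have sum $1$ and are strictly positive on $X_b$. They remain positive on nearby fibres. Joining them to a constant by a cut-off function of $\beta$, we get affine maps $f^k:X\to\Delta_V$ with $\|f^k-f\|<2^{-k}$ on $X_b$. Put $g^1=f^1$ and $g^{k+1}=\chi_kf^{k+1}+(1-\chi_k)g^k$. Here $\chi_k:I\to[0,1]$ is continuous, $\chi_k(b)=1$, and $\|f^{k+1}-g^k\|<2^{1-k}$ over the support of $\chi_k$. The $g^k$ converge uniformly to an extension of $f$.
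\end{proof}

\begin{lemma}\label{nbhd}
Let $\Gamma\subseteq I\times C$ be a convex bundle without empty fibres. Every neighbourhood of $\Gamma$ in $I\times C$ contains an open neighbourhood $W$ with convex fibres. Any finitely many points in distinct fibres of $W$ lie on a continuous section of $W$.
\end{lemma}
\begin{proof}
For $b\in I$ choose a relatively open convex set $C_b\subseteq C$ and a closed neighbourhood $I_b$ of $b$ such that $\Gamma_\beta\subseteq C_b$ for $\beta\in I_b$, and $I_b\times C_b$ lies in the given neighbourhood. Cover $I$ by finitely many $I_b$, and let $W$ be the complement of the union of the corresponding sets $I_b\times(C\setminus C_b)$. Each point of $W$ lies on a constant local section, and such sections can be combined by a partition of unity.
\end{proof}

\begin{lemma}\label{lift}
Let $X\subseteq I\times C$ be a convex bundle without empty fibres whose fibres over $\R$ are simplexes. There is a convex bundle $Y$, all of whose fibres are non-empty simplexes, and a morphism $Y\to X$ which is bijective over $\R$.
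\end{lemma}
\begin{proof}
For $b\in\R$ choose $f^b$ and $x^b_v$ as in \eqref{simplex}, with $K=X_b$ and $\epsilon=(1+|b|)^{-1}$, and extend $f^b$ to $X$. The inequality persists over an open interval $O_b$ with $b\in O_b\subseteq(b-1,b+1)$. Let $y^b_v$ be a point nearest to $x^b_v$ in $X_\infty$ if $b\ge0$, and in $X_{-\infty}$ if $b<0$. Take a locally finite partition of unity $(\phi_b)$ on $\R$ subordinate to $(O_b)$, and define probability measures on $C$ by
$$
\lambda(\beta,x)=\sum_b\phi_b(\beta)\sum_vf^b_v(\beta,x)\,\delta_{y^b_v}.
$$
For $\pm\beta>1$ this measure is supported in $X_{\pm\infty}$, and the distance from its barycentre to $x$ tends to $0$ uniformly as $\beta\to\pm\infty$. Let $Y\subseteq I\times C\times\Prob(C)$ consist of the points $(\beta,x,\lambda(\beta,x))$ with $\beta\in\R$, $x\in X_\beta$, and the points $(\pm\infty,x,\mu)$ where $\mu\in\Prob(X_{\pm\infty})$ has barycentre $x$. Then $Y$ is closed, $Y_{\pm\infty}\simeq\Prob(X_{\pm\infty})$, and the projection onto $X$ is the required morphism.
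\end{proof}

\section{Generalized gauge actions on simple AF algebras}

Let $\Br$ be a Bratteli diagram with levels $V_0=\{v_0\},V_1,V_2,\dots$. The algebra $\AF(\Br)$ has a tower $(\AF_n)$, where $\AF_n$ is spanned by matrix units $E_{\mu,\mu'}$ indexed by pairs of paths from $v_0$ to a common vertex in $V_n$. The unit of the summand belonging to $v\in V_n$ is denoted by $p_v$. A \emph{potential} is a real function $F$ on the arrows, extended additively to paths. It defines the \emph{generalized gauge action} $\alpha^F$, given on $\AF_n$ by $\Ad e^{itH_n}$, where $H_n=\sum_\mu F(\mu)E_{\mu,\mu}$. Flows conjugate to some $\alpha^F$ go by the same name.

An infinite path from $v_0$ is a \emph{geodesic} if each initial segment minimizes $F$ among the paths with the same ends. The geodesics form a subdiagram $\Br^+$, and those of $-F$ form a subdiagram $\Br^-$. Let $Q_\pm:\AF(\Br)\to\AF(\Br^\pm)$ be the positive unital map which keeps $E_{\mu,\mu'}$ when both paths lie in $\Br^\pm$ and annihilates it otherwise. We use Theorems 2.4 and 4.4 of \cite{Th2} in the following form.

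\begin{thm}[Thomsen]\label{Th}
The map $\varphi\mapsto\varphi\circ Q_\pm$ is an affine homeomorphism of $S(\AF(\Br^\pm))$ onto $X(\alpha^F)_{\pm\infty}$. It maps $T(\AF(\Br^\pm))$ onto the set of local $\KMS_{\pm\infty}$-states, i.e.\ the states whose restriction to each $\AF_n$ is a $\KMS_{\pm\infty}$-state. This set contains $\partial_\pm X(\alpha^F)$.
\end{thm}

Let $Y(\alpha^F)\subseteq X(\alpha^F)$ be the convex bundle obtained by keeping only the local $\KMS_{\pm\infty}$-states over $\pm\infty$.

For the construction we take $F$ integer valued and put $s=e^{-\beta}$. For $v\in V_{n-1}$ and $w\in V_n$ set
$$
M_{v,w}=\sum_{a:v\to w}s^{F(a)},\qquad Z_{v_0}=1,\qquad Z_w=\sum_vZ_vM_{v,w},\qquad P^{(n)}_{v,w}(\beta)=\frac{Z_vM_{v,w}}{Z_w}.
$$
The matrix $P^{(n)}(\beta)$ extends continuously to $\beta\in I$. It maps $\Delta_{V_n}$ into $\Delta_{V_{n-1}}$ and is an $\ell^1$-contraction. Let
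$$
\Lambda=\Big\{(\beta,(t^n)_n)\in I\times\prod_n\Delta_{V_n}:\ t^{n-1}=P^{(n)}(\beta)t^n\text{ for all }n\Big\}.
$$

\begin{lemma}\label{limit}
Setting $t^n_v=\omega(p_v)$ defines an isomorphism $Y(\alpha^F)\to\Lambda$.
\end{lemma}
\begin{proof}
For $w\in V_n$, let $\omega^\beta_w$ be the Gibbs state of the summand $w$ of $\AF_n$. It has density $e^{-\beta H_n}p_w/Z_w$, it extends continuously to $\beta\in I$, and
$$
\omega^\beta_w|_{\AF_{n-1}}=\sum_vP^{(n)}_{v,w}(\beta)\,\omega^\beta_v .
$$
So $\Lambda$ parametrizes the pairs $(\beta,\omega)$ for which each $\omega|_{\AF_n}$ is a convex combination of the $\omega_w^\beta$. For real $\beta$ this is the KMS condition. For $\beta=\pm\infty$ it is the local $\KMS_{\pm\infty}$-condition, cf.\ Lemma 4.1 in \cite{Th2}.
\end{proof}

Put $J=\{0,\infty,-\infty\}$. For a non-zero Laurent polynomial $Z_v$ in $s$, let $o_v$ and $d_v$ be its lowest and highest exponents. Let $z^\infty_v$ and $z_v^{-\infty}$ be the corresponding coefficients, and let $z^0_v$ be its value at $s=1$. For a non-zero vector $x\geq0$ write $[x]=x/\sum_vx_v$. The next lemma builds one column of $P^{(n)}$, with exact control over the arrows that matter at the three points of $J$.

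\begin{lemma}\label{column}
Let $Z_v$, $v\in V$, be finitely many non-zero Laurent polynomials with coefficients in $\mathbb N_0$. Let $m^b\in\mathbb N_0^V$, $b\in J$, be non-zero vectors, with $m^0_v>0$ for all $v$. Let $c:I\to\Delta_V$ be continuous with $c(b)=[(z^b_vm^b_v)_v]$ for $b\in J$, and let $\epsilon>0$. For all sufficiently large $N$ there are $\ell\in\mathbb N$ and Laurent polynomials $M_v$ with coefficients in $\mathbb N_0$ such that
\begin{enumerate}
\item[(i)] $M_v(1)=Nm_v^0$,
\item[(ii)] all exponents of $Z_vM_v$ lie in $[-\ell,\ell]$, and its coefficient of $s^{\mp\ell}$ is $z_v^{\pm\infty}m_v^{\pm\infty}$,
\item[(iii)] $\|[(Z_vM_v)_v]-c(\beta)\|<\epsilon$ for all $\beta\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Bernstein's theorem, in the variable $s/(1+s)$, gives polynomials $B_v$ of degree at most $d$ with non-negative coefficients such that $(1+s)^{-d}B_v\to c_v$ uniformly as $d\to\infty$. Since $c_v(0)>0$, we have $2^dc_v(0)/B_v(1)\to1$. Set
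$$
R_v=m^0_v\,\frac{B_v}{B_v(1)}\prod_{u\ne v}\frac{Z_u}{z^0_u}.
$$
Then $R_v(1)=m_v^0$, and $[(Z_vR_v)_v]=[(c_v(0)B_v/B_v(1))_v]$ converges uniformly to $c$. Fix $d$ so that the error is less than $\epsilon/4$.

Put $G^+_v=m_v^\infty s^{-\ell-o_v}$ and $G^-_v=m_v^{-\infty}s^{\ell-d_v}$. Fix $\ell$ so large that, for all $u,v$, the exponents of $Z_vG_v^+$ lie below and those of $Z_vG^-_v$ lie above all exponents of $Z_uR_u$. For large $N$, change the coefficients of $NR_v$ by amounts bounded independently of $N$ to obtain $R^N_v$ with coefficients in $\mathbb N_0$, the same exponents, and
$$
R^N_v(1)=Nm_v^0-m_v^\infty-m_v^{-\infty}.
$$
Then $R_v^N/(NR_v)\to1$ uniformly on $(0,\infty)$. The polynomials $M_v=G_v^++R_v^N+G_v^-$ satisfy (i) and (ii).

For (iii), write $[(Z_vM_v)_v]$ as the convex combination
$$
\lambda_+[(Z_vG^+_v)_v]+\lambda_0[(Z_vR^N_v)_v]+\lambda_-[(Z_vG^-_v)_v],
$$
with weights proportional to the three sums over $v$. The middle vector is within $\epsilon/2$ of $c$ when $N$ is large. The first tends to $c(\infty)$ as $\beta\to\infty$, so it is within $\epsilon/2$ of $c(\beta)$ on a half-line $\beta\ge\beta_0$ which does not depend on $N$. For $\beta\le\beta_0$ the quotient $\sum Z_vG_v^+/\sum Z_vR_v$ is bounded, by the choice of $\ell$, so $\lambda_+=O(1/N)$ uniformly there. The third term is treated symmetrically.
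\end{proof}

\begin{lemma}\label{split}
Let $(A_k)$ be a tower for a simple infinite dimensional AF algebra. Let $N\in\mathbb N$, let $V$ be finite, and let $r:V\to\widehat A_k$ be a map whose fibres all have at least two elements. There is a $C^*$-algebra $D$ with $A_k\subseteq D\subseteq A_l$ for some $l$, with summands indexed by $V$, such that summand $w$ contains summand $r(w)$ of $A_k$ with multiplicity $N$ or $N+1$, and contains no other.
\end{lemma}
\begin{proof}
Let $e_u$ be a minimal projection in summand $u$ of $A_k$ and put $j=\#r^{-1}(u)$. Every large integer has the form $N(a_1+\dots+a_{j-1})+(N+1)a_j$ with all $a_i\ge1$. So for large $l$ the corner $e_uA_le_u$ contains a unital copy of the direct sum of $j-1$ copies of $\M_N$ and one of $\M_{N+1}$. Let $D$ be generated by $A_k$ and these copies.
\end{proof}

The proof of the next proposition ends with an approximate intertwining of projective systems, a technique used for single values of $\beta$ in \cite{Th1,Th2}. Here it is uniform over $I$.

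\begin{prop}\label{gauge}
Let $A$ be a simple infinite dimensional AF algebra and let $A_\pm$ be AF algebras. Let $Y\subseteq I\times C$ be a convex bundle whose fibres are non-empty simplexes, with identifications $Y_0=T(A)$ and $Y_{\pm\infty}=T(A_\pm)$. There is a Bratteli diagram $\Br$ with an integer valued potential $F$, isomorphisms $\AF(\Br)\simeq A$ and $\AF(\Br^\pm)\simeq A_\pm$, and an isomorphism $Y\to Y(\alpha^F)$ which over $\pm\infty$ is $\tau\mapsto\tau\circ Q_\pm$.
\end{prop}
\begin{proof}
Write $A^0=A$ and $A^{\pm\infty}=A_\pm$, and fix towers $(A^b_k)$ for $b\in J$. We construct $\Br$ and $F$ level by level. Along with level $n$ we construct subsets $V^b_n\subseteq V_n$ with $V_n^0=V_n$, finite dimensional unital subalgebras $D^b_n\subseteq\bigcup_kA_k^b$ with minimal central projections $p^b_v$, $v\in V_n^b$, and an affine map $g_n:Y\to\Delta_{V_n}$. They will satisfy
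\begin{equation}\label{ind}
p^b_vD_n^b\simeq\M_{z_v^b},\qquad g_n(b,\tau)_v=\tau(p^b_v)\qquad(b\in J,\ v\in V_n^b,\ \tau\in Y_b).
\end{equation}
In particular $g_n(b,\tau)_v=0$ for $v\notin V^b_n$. Start with $D_0^b=\mathbb C$. Suppose level $n$ is complete, and put $\epsilon=2^{-n}$.

\emph{Step 1: local approximations.} Let $\Gamma=\{(\beta,g_n(\beta,y)):(\beta,y)\in Y\}$. Define a continuous map on $I\times\Delta_{V_n}$ by
$$
\Pi_n(\beta,t)=\big(\beta,\ (P^{(m+1)}(\beta)\cdots P^{(n)}(\beta)t)_{m=0}^n\big).
$$
On its range we use the maximum of a metric on $I$ and the $\ell^1$-distances. By Lemma \ref{nbhd} there is an open set $W\supseteq\Gamma$ with convex fibres such that every point of $\Pi_n(W)$ is within $\epsilon$ of $\Pi_n(\Gamma)$. Put $\hat g(\beta,y)=(g_n(\beta,y),y)\in\Delta_{V_n}\times C$, and use the sum norm on this product.

For each $b\in I$ we choose a finite set $V^b$, a continuous affine map $f^b:Y_b\to\Delta_{V^b}$ and points $\xi_w=(c_w,x_w)\in W_b\times C$, $w\in V^b$, such that
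\begin{equation}\label{local}
\Big\|\hat g(b,y)-\sum_{w\in V^b}f^b_w(y)\xi_w\Big\|<\epsilon\qquad(y\in Y_b).
\end{equation}
For $b\notin J$ use \eqref{simplex}, with $\xi_w=\hat g(b,x_w)$. For $b\in J$ take a large $k>n$ with $D_n^b\subseteq A^b_k$. In the notation of Lemma \ref{traces}, set
$$
V^b=\widehat{A^b_k},\qquad f^b_w(\tau)=\tau(p_{k,w}),\qquad x_w=\tau_{k,w},\qquad c_w=[(z_v^bm^b(v,w))_v].
$$
Here $m^b(v,w)$ is the multiplicity of summand $v$ of $D^b_n$ in summand $w$ of $A^b_k$, and $m^b(v,w)=0$ for $v\notin V^b_n$. By \eqref{ind} the coordinates of $c_w$ on $V_n^b$ are $\tr_{k,w}(p^b_v)$, so $g_n(b,\tau)=\sum_wf^b_w(\tau)c_w$. Lemma \ref{traces} shows that $c_w\in W_b$ and that \eqref{local} holds when $k$ is large. Since $A$ is simple, we can also arrange that all $m^0(v,w)$ are positive.

\emph{Step 2: patching.} Fix $u_b\in V^b$ for $b\in J$. For $b\in I$ and $w\in V^b$, Lemma \ref{nbhd} gives a continuous path $\xi_w(\beta)=(c_w(\beta),x_w(\beta))\in W_\beta\times C$, $\beta\in I$, which has the value $\xi_w$ at $b$ and the value $\xi_{u_{b'}}$ at each $b'\in J\setminus\{b\}$. Extend $f^b$ to $Y$ by Lemma \ref{extend}. With these paths, \eqref{local} persists over an open neighbourhood $O_b$ of $b$, which we choose with $O_b\cap J\subseteq\{b\}$.

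Take a finite subcover of $(O_b)$; it includes the three sets with $b\in J$. Let $(\phi_b)$ be a subordinate partition of unity. Let $V$ be the disjoint union of the corresponding sets $V^b$, and put $f_w=\phi_bf^b_w$ for $w\in V^b$. Finally add to $V$ a second copy of $V^0$, with the same paths and with $f_w=0$. Then $f:Y\to\Delta_V$ is affine, it equals $f^b$ over $b\in J$, and
\begin{equation}\label{global}
\Big\|\hat g(\beta,y)-\sum_{w\in V}f_w(\beta,y)\xi_w(\beta)\Big\|<\epsilon\qquad((\beta,y)\in Y).
\end{equation}
For $b\in J$ there is a map $r_b:V\to V^b$, equal to the identity on $V^b$, with $\xi_w(b)=\xi_{r_b(w)}$. We let $r_0$ send the second copy of $V^0$ to the first, so its fibres have at least two elements.

\emph{Step 3: the new level.} For each $w\in V$ apply Lemma \ref{column} to $c_w(\cdot)$ and the vectors $m^b(\cdot,r_b(w))$. Use a tolerance which is less than $\epsilon$ and so small that the approximating path is still a section of $W$. Let $N$ be so large that the lemma applies to both $N$ and $N+1$ for all $w$. Lemma \ref{split}, applied to $r_0$ and the algebra $A^0_k$ of Step 1, gives an algebra $D^0_{n+1}$ with multiplicities $N_w\in\{N,N+1\}$. Let $M_{v,w}$, $v\in V_n$, be the polynomials from Lemma \ref{column} for the integer $N_w$.

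Put $V_{n+1}=V$, and let the $M_{v,w}$ define the new arrows and their potentials. Put $V^{\pm\infty}_{n+1}=V^{\pm\infty}$, and let $D_{n+1}^{\pm\infty}$ be the algebras $A_k^{\pm\infty}$ of Step 1. Call an arrow $a:v\to w$ \emph{tight} if $o_v+F(a)=o_w$. By (i) and (ii) of Lemma \ref{column}:
\begin{itemize}
\item the number of arrows from $v$ to $w$ is the corresponding multiplicity of $D^0_n\subseteq D^0_{n+1}$;
\item exactly $m^\infty(v,r_\infty(w))$ of them are tight, and symmetrically for $-F$;
\item the first half of \eqref{ind} holds at level $n+1$, and column $w$ of $P^{(n+1)}(\pm\infty)$ is $c_w(\pm\infty)$.
\end{itemize}

Let $f':Y\to\Delta_V$ be an affine extension of $Y_0\ni\tau\mapsto(\tau(p^0_w))_{w\in V}$. Since $\sum_{r_0(w)=u}\tau(p_w^0)=f^0_u(\tau)$, the inequality \eqref{global} holds for $f'$ over $0$, and hence over a bounded interval around $0$. Put $g_{n+1}=\chi f'+(1-\chi)f$, where $\chi:I\to[0,1]$ is continuous, supported in that interval, and $\chi(0)=1$. Then \eqref{ind} holds at level $n+1$ and \eqref{global} holds for $g_{n+1}$. With $\kappa=\max_{x\in C}\|x\|$ we obtain
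\begin{gather}
\|P^{(n+1)}(\beta)g_{n+1}(\beta,y)-g_n(\beta,y)\|\le2^{1-n},\label{e1}\\
\|y-y'\|\le2^{1-n}+\kappa\|g_{n+1}(\beta,y)-g_{n+1}(\beta,y')\|,\label{e2}\\
P^{(n+1)}(\beta)\Delta_{V_{n+1}}\subseteq W_\beta,\label{e3}
\end{gather}
for $\beta\in I$ and $y,y'\in Y_\beta$. The left side of \eqref{e1} vanishes for $\beta=\pm\infty$.

\emph{Step 4: the limit.} By \eqref{e1} the limits
$$
G_m(\beta,y)=\lim_nP^{(m+1)}(\beta)\cdots P^{(n)}(\beta)g_n(\beta,y)
$$
exist uniformly, and $\|G_m-g_m\|\le2^{2-m}$. They define a morphism $G:Y\to\Lambda$, which is injective by \eqref{e2}. Let $(\beta,(t^m))\in\Lambda$. By \eqref{e3} and the choice of $W$, for each $n$ there is $(\beta',y)\in Y$ such that $\Pi_n(\beta',g_n(\beta',y))$ is within $2^{-n}$ of $(\beta,t^0,\dots,t^n)$. This point is also within $2^{2-n}$ of $(\beta',G_0(\beta',y),\dots,G_n(\beta',y))$. So the compact set $G(Y)$ is dense in $\Lambda$, and $G$ is an isomorphism.

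Each $(D^b_n)_n$ is a tower for $A^b$, and $\Br$ is the diagram of $(D_n^0)$. Hence $\AF(\Br)\simeq A$ by \cite{Br}. An infinite path is a geodesic if and only if all its arrows are tight. Tight arrows start in the sets $V_n^\infty$, and those which also end in these sets form the diagram of $(D^\infty_n)$. So this diagram is $\Br^+$, and there is an isomorphism $\AF(\Br^+)\simeq A_+$ taking $Q_+(p_v)$ to $p_v^\infty$ for $v\in V^\infty_n$. Therefore
$$
\tau\circ Q_+(p_v)=g_n(\infty,\tau)_v=G_n(\infty,\tau)_v\qquad(v\in V_n).
$$
The same holds at $-\infty$, and Lemma \ref{limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Generalized gauge actions are approximately inner, so they fix all traces and have KMS states for all $\beta$ \cite{PS}. These form simplexes by Theorem 5.3.30 in \cite{BR}. Together with Theorem \ref{Th} this shows that the conditions are necessary.

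Conversely, identify $X_{\pm\infty}$ with $S(A_\pm)$, and let $Y\subseteq X$ be obtained by replacing these fibres by $T(A_\pm)$. By (c), $Y$ is closed. Extend the isomorphism of Proposition \ref{gauge} by $\varphi\mapsto\varphi\circ Q_\pm$ over $\pm\infty$. By Theorem \ref{Th} the result is a fibrewise affine bijection $X\to X(\alpha^F)$. It is continuous on each of the closed sets $Y$ and $\{\pm\infty\}\times X_{\pm\infty}$, which cover $X$.
\end{proof}

\section{Inner perturbations of periodic flows}

Call a compact convex set \emph{matricial} if it is affinely homeomorphic to the projective limit of state spaces $S(\M_{k_m})$ along the duals of unital completely positive maps $\theta_m:\M_{k_m}\to\M_{k_{m+1}}$. If $(B_l)$ is a tower for $B$ and $e_m\in B_{l_m}$ are decreasing non-zero projections, with $l_1<l_2<\cdots$, then
\begin{equation}\label{face}
\{\varphi\in S(B):\ \varphi(e_m)=1\text{ for all }m\}\ \simeq\ \varprojlim S(e_mB_{l_m}e_m),
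\end{equation}
where the connecting maps are dual to the compressions $x\mapsto e_{m+1}xe_{m+1}$. The next two lemmas are essentially known, see \cite{Kir} and \cite{CGLS}, but we need the first in a specific form.

\begin{lemma}\label{embed}
Let $(B_l)$ be a tower for a simple infinite dimensional AF algebra, $e_0\in\bigcup_lB_l$ a non-zero projection and $K$ a matricial set. There are $l_1<l_2<\cdots$ and projections $e_m\in B_{l_m}$, with $e_0\ge e_1\ge\cdots$, such that $e_mB_{l_m}e_m\simeq\M_{k_m}$, all summands of $B_{l_m}$ have size at least $mk_m$, and the face \eqref{face} is affinely homeomorphic to $K$.
\end{lemma}
\begin{proof}
For $l_1$ large, take $e_1\le e_0$ of rank $k_1$ in one summand of $B_{l_1}$. Given $e_m$, take $l_{m+1}$ so large that the size condition holds and the range of $e_m$ in some summand of $B_{l_{m+1}}$ is $\mathbb C^{k_m}\otimes\mathbb C^N$ with $N\ge k_mk_{m+1}$. By Stinespring's theorem $\theta_m(x)=v^*(x\otimes1)v$ for an isometry $v$ of $\mathbb C^{k_{m+1}}$ into this space. Put $e_{m+1}=vv^*$.
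\end{proof}

\begin{lemma}\label{nuclear}
For a non-empty compact convex set $K$ the following are equivalent, up to affine homeomorphism.
\begin{enumerate}
\item $K$ is the state space of a separable nuclear operator system.
\item $K$ is a closed face of the state space of some UHF algebra.
\item $K$ is matricial.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed faces of a state space are the sets of states annihilating a closed left ideal $L$, or equivalently the hereditary subalgebra $L\cap L^*$ \cite{Pe}. By Theorem 1.1 in \cite{Kir}, the separable nuclear operator systems are exactly the quotients of the CAR algebra by the subspaces $L+L^*$, with $L$ proper. Hence (1) holds if and only if $K$ is a closed face for the CAR algebra. This gives (1)$\Rightarrow$(2), and with Lemma \ref{embed} also (3)$\Rightarrow$(1).

For (2)$\Rightarrow$(3), let $(U_l)$ be a tower of matrix algebras for the UHF algebra. The algebra $L\cap L^*$ has an increasing approximate unit of projections $1-e_m$ \cite{BP}. Move the $e_m$ successively into $\bigcup_lU_l$ by unitaries within $2^{-m}$ of $1$, each acting in the corner of the previous projection. The product of these unitaries converges, so we may assume $e_m\in U_{l_m}$. Now apply \eqref{face}.
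\end{proof}

Let $\sigma$ be a $2\pi$-periodic flow on a separable unital $C^*$-algebra $A$. Put $A(k)=\{a:\sigma_t(a)=e^{ikt}a\}$ and $D=A(0)$. The span of the $A(k)$ is a core for the generator. Let $J_\pm$ be the closed ideal of $D$ generated by the elements $a^*a$ with $a\in A(k)$, $\pm k<0$, and put $B_\pm=D/J_\pm$. Let $Q_\pm:A\to B_\pm$ be the canonical expectation onto $D$ followed by the quotient map.

For $a\in A(k)$ we have $-i\omega(a^*\delta(a))=k\omega(a^*a)$. So a ground state annihilates $J_+$, and by the Cauchy--Schwarz inequality also $A(k)$ for $k\neq0$. It follows that $X(\sigma)_{\pm\infty}=S(B_\pm)\circ Q_\pm$; compare \cite{LLN}. KMS states are tracial on $D$, so replacing these fibres by $T(B_\pm)\circ Q_\pm$ gives a convex bundle $Y(\sigma)$. For $\sigma=\alpha^F$ with $F$ integer valued, $D$ is AF and Theorem \ref{Th} shows that $B_\pm=\AF(\Br^\pm)$. Thus the notation agrees with that of the previous section.

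For self-adjoint $h\in D$ put $\sigma^h_t=\Ad e^{ith}\circ\sigma_t$. A direct check of the KMS condition shows that, for $\beta\in\R$, the map
$$
\omega\mapsto\omega^h=\omega(e^{-\beta h}\,\cdot\,)/\omega(e^{-\beta h})
$$
is a bijection $X(\sigma)_\beta\to X(\sigma^h)_\beta$. In general it is not affine.

\begin{lemma}\label{ground}
Let $\|h\|<\frac12$. If $B_+=0$, then $\sigma^h$ has no ground states. If $B_+$ is simple and $m$ is the minimum of the spectrum of $\bar h=Q_+(h)$, then the ground states of $\sigma^h$ are the states $\varphi\circ Q_+$ with $\varphi\in S(B_+)$ and $\varphi(\bar h)=m$. The same holds for ceiling states, with $B_-$ and the maximum.
\end{lemma}
\begin{proof}
Let $\omega$ be a ground state for $\sigma^h$. It is invariant, so $\omega(xh)=\omega(hx)$ for $x\in D$. For $x\in D$ positive, $f\mapsto\omega(xf(h))$ is therefore a positive measure of mass $\omega(x)$. For $a\in A(k)$ the ground state condition gives
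\begin{equation}\label{gs}
0\le k\omega(a^*a)+\omega(a^*ha)-\omega(a^*ah)\le(k+2\|h\|)\,\omega(a^*a).
\end{equation}
Hence $\omega(a^*a)=0$ for $k<0$, and $\omega=\varphi\circ Q_+$ with $\varphi\in S(B_+)$.

Suppose $B_+$ is simple. Let $f,g\geq0$ be continuous, with $f(m)\neq0$, $f$ supported in $(-\infty,m+\epsilon]$ and $g$ supported in $[m+2\epsilon,\infty)$. For $a=f(h)xg(h)$ with $x\in D$, the middle term of \eqref{gs} is at most $-\epsilon\,\omega(a^*a)$, so $\omega(a^*a)=0$. By simplicity $1$ is a finite sum of elements $y^*f(\bar h)^2y$ in $B_+$. Hence $\varphi(g(\bar h)^2)=0$ for all such $g$ and $\epsilon$, and $\varphi(\bar h)=m$.

Conversely, let $\omega=\varphi\circ Q_+$ with $\varphi(\bar h)=m$. Then $\omega((h-m)^2)=0$, so $\omega(xh)=m\omega(x)$ for all $x\in A$. For a finite sum $a=\sum a_k$ with $a_k\in A(k)$, the quantity to be shown non-negative is
$$
\sum_k\big(k\omega(a_k^*a_k)+\omega(a_k^*(h-m)a_k)\big).
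$$
The terms with $k<0$ vanish. The term with $k=0$ is non-negative because $\bar h\ge m$, and the others are because $\|h-m\|<1$.
\end{proof}

The next proposition changes the fibres over $\pm\infty$ and leaves the KMS bundle unchanged. To keep $\omega\mapsto\omega^h$ affine, we build $h$ from projections on which all traces of $D$ agree.

\begin{prop}\label{perturb}
Assume that $D$ is AF and that each of $B_\pm$ is simple or zero. Let $X$ be a convex bundle such that $X_{\pm\infty}$ is matricial when $B_\pm\ne0$ and empty when $B_\pm=0$. Let $\Phi:Y(\sigma)\to X$ be a morphism which is bijective over $\R$, and let $U$ be a UHF algebra. There is a self-adjoint $h\in D\otimes U$ such that $X((\sigma\otimes\id_U)^h)\simeq X$.
\end{prop}
\begin{proof}
Replace $\sigma$ by $\sigma\otimes\id_U$. This tensors $D$ and $B_\pm$ with $U$, and leaves $Y(\sigma)$ unchanged up to the identification $\omega\mapsto\omega\otimes\tr$. Now $D$ has a tower $(D_l)$ in which the size of each summand of $D_l$ is divisible by $n_l$, where $(\M_{n_l})$ is a tower for $U$. Call a projection in $D_l$ \emph{uniform of weight $c$} if its normalized rank is $c$ in every summand. It then has the value $c$ in every trace state of $D$, and it stays uniform in the later algebras of the tower. Choose orthogonal non-zero projections $q_0^\pm$ in some $1\otimes\M_{n_l}$.

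\emph{Step 1: the projections.} Suppose $B_+\ne0$. Write $\bar x=Q_+(x)$ and $B_l=Q_+(D_l)$. Apply Lemma \ref{embed} with $e_0=\bar q_0^+$ to identify $X_\infty$ with the face \eqref{face} of $S(B_+)$. Then $\Phi$ restricts to a continuous affine map $\rho:T(B_+)\to X_\infty\subseteq S(B_+)$. For a state $\omega$ and a projection $q$ in its centralizer, write $\omega_q=\omega(q\,\cdot\,)/\omega(q)$.

We construct $1=m_1<m_2<\cdots$ and uniform projections $q_0^+\ge q^+_1\ge\cdots$ of weights $c_n>0$ such that, for $n\geq1$,
\begin{equation}\label{proj}
e_{m_{n+1}}\le\bar q^+_n\le e_{m_n},\qquad\big\|(\tau_{\bar q^+_n}-\rho(\tau))|_{B_{l_{m_n}}}\big\|\le\frac1n\quad(\tau\in T(B_+)).
\end{equation}
Suppose $q^+_{n-1}$ and $m=m_n$ are given, with $e_m\le\bar q^+_{n-1}$. Put $\mathcal M=e_mB_{l_m}e_m\simeq\M_k$. Choose $\gamma>0$ such that, for large $l$, the normalized rank of $e_m$ is at least $\gamma$ in all summands of $B_l$. Fix $j$ such that $c=1/n_j$ is at most $\gamma/k$ and at most the weight of $q^+_{n-1}$. Let $m'$ be large and put $l=l_{m'}$.

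Consider a summand $u$ of $B_l$, and let $R_u$ be $c$ times its size. Then $R_u$ is an integer and $R_u\ge cm'k_{m'}$. The range of $e_m$ in this summand is $\mathbb C^k\otimes\mathbb C^{N_u}$, with $\mathcal M$ acting on the first factor, and $N_u\ge R_u$. Approximate the eigenvalues of the density matrix of $\rho(\tau_{l,u})|_{\mathcal M}$ by multiples of $1/R_u$. This gives unit vectors $\xi_1,\dots,\xi_{R_u}\in\mathbb C^k$ such that the average of their vector states is within $k/R_u$ of $\rho(\tau_{l,u})|_{\mathcal M}$. Let $q'_u$ be the projection onto the span of the $\xi_i\otimes\eta_i$, where the $\eta_i\in\mathbb C^{N_u}$ are orthonormal. Then $\Tr(q'_u\,\cdot\,)/R_u$ restricts to that average on $\mathcal M$.

Since $e_{m'}p_{l,u}$ has rank at most $k_{m'}\le R_u$, there is a projection $q_u$ of rank $R_u$ with
$$
e_{m'}p_{l,u}\le q_u\le q'_u\vee e_{m'}p_{l,u}.
$$
It differs from $q_u'$ by at most $2k_{m'}\le2R_u/(cm')$ in trace norm. Put $\bar q=\sum_uq_u$, so that $e_{m'}\le\bar q\le e_m$. For $\tau\in T(B_+)$,
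$$
\tau_{\bar q}|_{B_l}=\sum_u\tau(p_{l,u})\Tr(q_u\,\cdot\,)/R_u .
$$
On $\mathcal M$ this is within $(k+2)/(cm')$ of $\rho\big(\sum_u\tau(p_{l,u})\tau_{l,u}\big)$, which tends to $\rho(\tau)$ uniformly by Lemma \ref{traces}. Both $\tau_{\bar q}$ and $\rho(\tau)$ take the value $1$ on $e_m$, so an estimate on $\mathcal M$ holds on all of $B_{l_m}$. Thus $\bar q$ satisfies \eqref{proj} with $m_{n+1}=m'$ when $m'$ is large.

The algebra $B_l$ is the sum of some of the summands of $D_l$. Let $q_n^+$ equal $\bar q$ in those summands. In the others, let it be any subprojection of $q^+_{n-1}$ of normalized rank $c$. This completes the construction.

If $B_+=0$, put $q_n^+=0$ for $n\ge1$. Construct $q_n^-\le q_0^-$ in the same way from $B_-$ and $X_{-\infty}$.

\emph{Step 2: the perturbation.} Let $\epsilon_n>0$, with partial sums $s_0=0,s_1,s_2,\dots$ and sum $s_\infty<\frac12$. Put
$$
h=\sum_{n\ge1}\epsilon_n(q_n^--q_n^+).
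$$
Then $-s_\infty\le h\le s_\infty$. A state $\varphi$ of $B_+$ has $\varphi(\bar h)=-s_\infty$ exactly when $\varphi(\bar q^+_n)=1$ for all $n$, which by \eqref{proj} means $\varphi\in X_\infty$. So Lemma \ref{ground} gives $X(\sigma^h)_{\pm\infty}=X_{\pm\infty}\circ Q_\pm$. Moreover,
\begin{equation}\label{exp}
e^{-\beta h}=1+\sum_{n\geq1}(e^{-\beta s_n}-e^{-\beta s_{n-1}})q^-_n+\sum_{n\geq1}(e^{\beta s_n}-e^{\beta s_{n-1}})q_n^+ .
\end{equation}
Hence $\omega(e^{-\beta h})$ has the same value $z(\beta)$ for all $\omega\in X(\sigma)_\beta$. It follows that
$$
\Psi(\Phi(\beta,\omega))=(\beta,\omega^h)\quad(\beta\in\R),\qquad\Psi(\pm\infty,\varphi)=(\pm\infty,\varphi\circ Q_\pm)
$$
defines a fibrewise affine bijection $\Psi:X\to X(\sigma^h)$. It is continuous over $\R$, where $\Phi$ is a homeomorphism, and on each of the two end fibres. It remains to choose the $\epsilon_n$ so that $\Psi$ is continuous along sequences in which $\beta$ is real and tends to $\pm\infty$.

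\emph{Step 3: continuity.} We treat $+\infty$ and write $q_n=q_n^+$. We may assume $B_+\neq0$, since otherwise there are no such sequences. Distances between states refer to a norm inducing the weak* topology on $S(A)$. By compactness of $Y(\sigma)$ there are positive numbers $\beta_n\uparrow\infty$ with the following property. Whenever $\beta\ge\beta_n$ and $\omega\in Y(\sigma)_\beta$, there is $\tau\in T(B_+)$ such that
\begin{equation}\label{near}
\|\omega-\tau\circ Q_+\|\le\tfrac1n,\qquad\|\omega_{q_j}-\tau_{\bar q_j}\circ Q_+\|\le\tfrac1n\quad(1\leq j\le n).
\end{equation}
We take the $\beta_n$ so large that the corresponding statement at $-\infty$ also holds. They do not depend on the $\epsilon_n$, so we can require $\beta_{n+1}(s_\infty-s_n)\le1/n$ for all $n$.

Let $\beta\in[\beta_n,\beta_{n+1}]$ and $\omega\in X(\sigma)_\beta$. By \eqref{exp}, $z(\beta)\omega^h$ is the sum of a positive functional of mass at most $1$ and $\sum_{j\geq1}a_j\omega_{q_j}$, where $a_j=c_j(e^{\beta s_j}-e^{\beta s_{j-1}})$. Also $z(\beta)\ge c_je^{\beta s_j}$ for every $j$. Hence, for fixed $j_0$,
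$$
\frac{1+\sum_{j<j_0}a_j}{z(\beta)}\le\frac{e^{-\beta\epsilon_{j_0}}}{c_{j_0}},\qquad\frac{\sum_{j>n}a_j}{z(\beta)}\le e^{\beta(s_\infty-s_n)}-1\le e^{1/n}-1 .
$$
So, up to an error which tends to $0$ as $\beta\to\infty$, the state $\omega^h$ is a convex combination of the $\omega_{q_j}$ with $j_0\le j\le n$.

Now let $\beta\to\infty$ along a sequence for which $\Phi(\beta,\omega)\to(\infty,\varphi)$, and choose $\tau$ for each term as in \eqref{near}. By uniform continuity of $\Phi$ we have $\rho(\tau)\to\varphi$. Therefore
$$
\limsup\|\omega^h-\varphi\circ Q_+\|\le\sup_{j\ge j_0}\ \sup_{\tau\in T(B_+)}\|(\tau_{\bar q_j}-\rho(\tau))\circ Q_+\| .
$$
The right side tends to $0$ as $j_0\to\infty$, by \eqref{proj}.
\end{proof}

\section{The main result}

We still need flows with empty fibres. The following lemma uses dual actions as in \cite{BEH,MS,Th3,ET}. What is new in it is the control at $\pm\infty$.

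\begin{lemma}\label{gaps}
Let $\mathcal T\subseteq I$ be a closed set containing $0$, and let $U$ be a UHF algebra. There is a flow $\theta$ on $U$ such that $X(\theta)_\beta$ is one point for $\beta\in\mathcal T$ and is empty for $\beta\notin\mathcal T$.
\end{lemma}
\begin{proof}
Write $U=U_1\otimes U_2\otimes U_3\otimes U_4$ with UHF factors, and let $H=K_0(U_1)\subseteq\mathbb Q$.

\emph{Step 1: a dimension group.} Put $s=e^{-\beta}$ and $\zeta=s-1+s^{-1}\ge1$. Let $G$ be the group of functions $p(s)\zeta^{-n}$ of $\beta\in\R$, where $n\geq0$ and $p$ is a Laurent polynomial over $H$. Near each end $\pm\infty$, a non-zero element of $G$ is asymptotic to $as^k$ for some $a\in H\setminus\{0\}$ and $k\in\mathbb Z$. Write $g>0$ if $g$ is strictly positive on $\mathcal T\cap\R$ and near each end which belongs to $\mathcal T$. This makes $G$ an unperforated ordered group. It is directed, since each element is dominated by a multiple of some $\zeta^n$. The bounded elements of $G$ extend continuously to $I$. They are dense in $C(I,\R)$, because $H$ is dense in $\R$ and the functions $x=s^{-1}/\zeta$ and $s/\zeta$ separate the points of $I$.

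To verify Riesz interpolation, let $f_i<g_j$ for $i,j\in\{1,2\}$. Let $f_\pm$ be the larger of $f_1,f_2$ near $\pm\infty$. Choose $N$ such that all $\zeta^N(g_j-f_i)$ tend to $+\infty$ at the ends in $\mathcal T$. Put
$$
\chi=1-(1-x^M)^M,\qquad h_0=\chi f_++(1-\chi)f_- .
$$
We have $1-\chi=O(s^M)$ at $\infty$ and $\chi=O(s^{-2M})$ at $-\infty$. So $\zeta^N(h_0-f_\pm)\to0$ at $\pm\infty$ when $M$ is large. The functions $\zeta^N(f_i-h_0)$ and $\zeta^N(g_j-h_0)$ extend continuously to $\mathcal T$, with values in $[-\infty,\infty]$. At an end in $\mathcal T$ the former are at most $0$ and the latter equal $+\infty$. A partition of unity gives a continuous real function on $\mathcal T$ strictly between them. By density there is a bounded $k\in G$ with the same property, and $h_0+\zeta^{-N}k$ interpolates. Thus $G$ is a dimension group \cite{EHS}.

Multiplication by $s$ is an order automorphism of $G$, with the following properties.
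\begin{enumerate}
\item[(i)] It leaves no non-trivial order ideal invariant. Indeed, if $g>0$, every element is dominated by a multiple of some $(s^n+s^{-n})g$.
\item[(ii)] $1-s$ is injective, and evaluation at $\beta=0$ identifies its cokernel with $H$. This uses $\zeta(0)=1$.
\item[(iii)] Evaluation at $\beta\in\R$ is the only homomorphism $\phi:G\to\R$ with $\phi(1)=1$ and $\phi(sg)=e^{-\beta}\phi(g)$. By the density above, it is positive if and only if $\beta\in\mathcal T$.
\end{enumerate}

\emph{Step 2: the dual flow.} By \cite{EHS,El} there is a stable AF algebra $B_0$ with $K_0(B_0)=G$, an automorphism $\gamma_0$ inducing multiplication by $s$, and a projection $p_0$ of class $1$. Write $U_2=\bigotimes_j\M_{n_j}$ with $n_j\to\infty$, and let $\gamma_2$ be the product of the conjugations by the cyclic shifts of $\mathbb C^{n_j}$. Put
$$
B=B_0\otimes U_2\otimes U_3,\quad\gamma=\gamma_0\otimes\gamma_2\otimes\id,\quad p=p_0\otimes1\otimes1,\quad A=p(B\rtimes_\gamma\mathbb Z)p .
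$$
Let $\sigma$ be the dual flow on $A$, so $\sigma_t(bu^k)=e^{ikt}bu^k$, where $u$ implements $\gamma$. Let $P:B\rtimes_\gamma\mathbb Z\to B$ be the canonical faithful expectation.

The diagonal matrix units $f_i$ of $\M_{n_j}$ are multipliers which commute with $p$ and are permuted cyclically by $\gamma$. Checking on the elements $bu^k$ shows that $\sum_if_iyf_i\to P(y)$ as $j\to\infty$, for all $y\in B\rtimes_\gamma\mathbb Z$. So every non-zero ideal of the crossed product meets $B$, and the crossed product is simple by (i). It also follows that every trace state of $A$ factors through $P$, and hence is a $0$-KMS state.

By Corollary 4.2 in \cite{ET}, the $\beta$-KMS states of $\sigma$ correspond bijectively to the positive homomorphisms $\phi:K_0(B)\to\R$ with $\phi\circ\gamma_*=e^{-\beta}\phi$ and $\phi([p])=1$. By (iii) there is one such state for $\beta\in\mathcal T\cap\R$ and none for the other real $\beta$. In particular $A$ has a unique trace state.

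By (ii) and the Pimsner--Voiculescu sequence, $K_1(A)=0$ and $K_0(A)\simeq K_0(U_1\otimes U_2\otimes U_3)$, with matching units. The algebra $A$ is unital, separable, simple and nuclear, satisfies the UCT, and is $\mathcal Z$-stable because it has the tensor factor $U_3$. For such an algebra the trace determines the order on $K_0$. These algebras are classified by the Elliott invariant; see \cite{CETWW} and the references there. Hence $A\simeq U_1\otimes U_2\otimes U_3$.

\emph{Step 3: the ends.} The fixed point algebra $D=pBp$ is AF. Since $A(k)=pBu^kp$, the ideal $J_+$ is the intersection of $D$ with the ideal of $B$ generated by the projections $\gamma^j(p)$, $j\ge1$. These correspond to the elements $s^j\in G$.

If $\infty\notin\mathcal T$, then a multiple of $s$ dominates $1$, so $B_+=0$. Suppose $\infty\in\mathcal T$. The order ideal of $G$ generated by $1$ consists of the elements that are bounded near the ends in $\mathcal T$. Such an element $g$ lies in the order ideal generated by the $s^j$, $j\geq1$, if and only if $g(\infty)=0$. The quotient is $H$ with its usual order, so $B_+$ is simple. The same applies to $B_-$. Now apply Proposition \ref{perturb} with the UHF algebra $U_4$ and the bundle $X=\mathcal T\times\{\text{point}\}$.
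\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Condition (a) is necessary because $U$ has a unique trace state, and (b) by Theorem 5.3.30 in \cite{BR}. The ground states and the ceiling states form closed faces of $S(U)$ by Theorem 5.3.37 in \cite{BR}, so (c) follows from Lemma \ref{nuclear}. For an approximately inner flow no fibre is empty \cite{PS}.

Conversely, let $X$ satisfy (a)--(c), and write $U=U'\otimes U''$ with UHF factors. Suppose first that no fibre is empty. Take $Y\to X$ as in Lemma \ref{lift}, and choose simple AF algebras $A_\pm$ with $T(A_\pm)\simeq Y_{\pm\infty}$ \cite{Bl}. Proposition \ref{gauge} gives a $2\pi$-periodic generalized gauge action $\sigma$ on $U'$ with $Y(\sigma)\simeq Y$ and $B_\pm\simeq A_\pm$. By Lemma \ref{nuclear} and Proposition \ref{perturb} there is an $h$ such that $\alpha=(\sigma\otimes\id_{U''})^h$ has $X(\alpha)\simeq X$. On each element of the core $\bigcup_n\AF_n\otimes U''$, the generator of $\alpha$ agrees with $i[H_n\otimes1+h,\,\cdot\,]$ for large $n$. So $\alpha$ is approximately inner, by Theorem 3.1.28 in \cite{BR}.

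In general, let $\mathcal T$ be the closed set of those $\beta\in I$ for which $X_\beta\ne\emptyset$. Identify $I$ with a compact interval. Over each component of $I\setminus\mathcal T$, add to $X$ a line segment joining points in the fibres over the two endpoints. Use a constant section if only one endpoint lies in $\mathcal T$. The resulting set $\widetilde X$ is closed, because a limit of points on distinct segments is a convex combination of two points in one fibre of $X$. It satisfies (a)--(c) and has no empty fibres. So $\widetilde X\simeq X(\alpha)$ for a flow $\alpha$ on $U'$. Let $\theta$ be the flow on $U''$ given by Lemma \ref{gaps}, with equilibrium states $\psi_\beta$, $\beta\in\mathcal T$.

An equilibrium state $\omega$ for $\alpha\otimes\theta$ at $\beta$ restricts to equilibrium states at $\beta$ on both factors, so $\beta\in\mathcal T$. We claim that $\omega=\omega|_{U'}\otimes\psi_\beta$. For real $\beta$ and $a\geq 0$, the functional $b\mapsto\omega(a\otimes b)$ is a positive $\beta$-KMS functional for $\theta$, and hence a multiple of $\psi_\beta$. For $\beta=\pm\infty$ the state $\psi_\beta$ is pure, since it forms a face, and the claim follows again. Conversely, a tensor product of equilibrium states at $\beta$ is an equilibrium state at $\beta$. Thus restriction to $U'$ is an isomorphism of $X(\alpha\otimes\theta)$ onto the part of $X(\alpha)$ over $\mathcal T$, and this part is isomorphic to $X$.
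\end{proof}

\section{On the $\KMS_\infty$-states}\label{last}

\begin{proof}[Proof of Corollary \ref{C}]
Choose a sequence of continuous fibrewise affine functions $f_k:S\to[-1,1]$ which separates the points in each fibre. Put
$$
j(x)=(1+|\pi(x)|)^{-1}(2^{-k}f_k(x))_k\in\ell^1 .
$$
Since $\Omega_+$ is compact and connected, it contains a sequence in which every tail is dense and the distance between consecutive terms tends to $0$. Joining the terms by segments gives a continuous path $c_+:\R\to K_+$ which is constant on $(-\infty,0]$ and has $\Omega_+$ as its set of limit points at $\infty$. Choose $c_-$ symmetrically. Let $X$ be the union of
$$
\big\{\big(\pi(x),j(x),c_+(\pi(x)),c_-(\pi(x))\big):x\in S\big\}
$$
with $\{\infty\}\times\{0\}\times K_+\times\{c_-(0)\}$ and $\{-\infty\}\times\{0\}\times\{c_+(0)\}\times K_-$. Since $\pi$ is proper, $X$ is a convex bundle whose part over $\R$ is isomorphic to $(S,\pi)$. Moreover $X_{\pm\infty}\simeq K_\pm$, with $\partial_\pm X$ corresponding to $\Omega_\pm$. Apply Theorem \ref{B} in case (1) and Theorem \ref{A} in case (2).
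\end{proof}

To recover the main theorem of \cite{Th2}, let $(S,\pi)$ be the KMS bundle of a generalized gauge action $\gamma$, and multiply $j(x)$ by $\min\{1,|\pi(x)|\}$. This collapses the fibre over $0$ to a point and preserves the bundle over $\R\setminus\{0\}$. The resulting action on a UHF algebra has the prescribed ground and ceiling states, and its KMS bundle is isomorphic to that of $\gamma$ over $\R\setminus\{0\}$. In particular the simplexes are affinely homeomorphic for all $\beta\ne0$.

The connectedness assumption in Corollary \ref{C} is necessary, as observed in \cite{Th4}. The part of the KMS bundle over a half-line maps properly onto that half-line with connected fibres, so it is connected. The $\KMS_\infty$-states therefore form a decreasing intersection of compact connected sets. By Theorem \ref{Th}, the local $\KMS_\infty$-states of a generalized gauge action form a copy of the simplex $T(\AF(\Br^+))$. Hence we have the following answer to the problem from \cite{Th2}.

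\begin{cor}
For a generalized gauge action, the $\KMS_\infty$-states form a non-empty compact connected subset of the Choquet simplex of local $\KMS_\infty$-states. On any UHF algebra, every pair consisting of a metrizable Choquet simplex and such a subset occurs in this way.
\end{cor}

For example, the CAR algebra has a generalized gauge action with a unique $\beta$-KMS state for every $\beta\in\R$, whose ground states form a triangle and whose $\KMS_\infty$-states form a circle inside it. Flows with a non-convex set of $\KMS_\infty$-states were first obtained, as dual actions, in \cite{Th4}. For classical lattice models, a related description of the zero temperature limit points is given in \cite{GST}.

\end{document}
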